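# An elementary proof of the Sibony–Wold theorem on disk leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sibony and Wold proved that if leaves of a Brody hyperbolic foliation on a compact complex surface come arbitrarily close to being disks near a regular point, then some minimal set consists of disks, apart from countably many leaves. Their proof assumes hyperbolic singularities and uses harmonic currents and a holomorphic gluing theorem. We give a short, self-contained proof by normal families. It allows arbitrary isolated singularities and needs only that the leaves are hyperbolic.

## 1. Introduction

Let $X$ be a compact complex surface with a holomorphic foliation whose singular set $E$ is finite. Locally the foliation is given by a holomorphic vector field vanishing exactly on $E$. The leaves lie in $X^*=X\setminus E$, and $L_x$ denotes the leaf through $x$. A leaf is *hyperbolic* if it is covered by the unit disk $\Delta$. The foliation is *Brody hyperbolic* if no nonconstant entire curve is tangent to it, even one passing through $E$. In that case every leaf is hyperbolic.

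On a hyperbolic leaf put $\rho=k/k_\iota$, where $k$ is the Kobayashi metric and $k_\iota$ is its analogue defined by injective disks. Let $\pi:\Delta\to L_x$ be a universal covering with $\pi(0)=x$. Every holomorphic disk in $L_x$ centred at $x$ has the form $\pi\circ h$ with $h(0)=0$. Hence

$$
\rho(x)=\sup\{|h'(0)| : h:\Delta\to\Delta \text{ holomorphic},\ h(0)=0,\ \pi\circ h\text{ injective}\}. \tag{1}
$$

A subset of $X^*$ is *saturated* if it is a union of leaves. As in [FS, Definition 5], a *minimal set* is a compact set $Y\not\subset E$ such that $Y\setminus E$ is saturated and each of its leaves is dense in $Y$.

**Theorem 1** (Sibony–Wold [SW, Theorem 1.1]). *Suppose that the foliation is Brody hyperbolic, has no compact leaf, and has only hyperbolic singularities. Suppose that $z_j\to z$ in $X^*$ and $\rho(z_j)\to1$. Then there is a nontrivial minimal set $Y$ in which all but countably many leaves are disks.*

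As in the proof in [SW], "no compact leaf" means that no leaf is closed in $X^*$. We prove "nontrivial" in the strong sense that $Y$ contains uncountably many leaves.

### What is new

An *identical cycle* is a loop that is not contractible in its leaf and whose holonomy is the identity. We prove the following stronger statement.

**Theorem 2.** *Assume only that every leaf is hyperbolic. Let $Z\subset X^*$ be the union of the leaves that carry no identical cycle.*

*(a) $Z$ is closed in $X^*$. If $z_j\to z$ in $X^*$ and $\rho(z_j)\to1$, then $z\in Z$.*

*(b) All but countably many leaves in $Z$ are disks.*

*(c) If $Z\neq\emptyset$, then $Z\cup E$ contains a minimal set $Y$. Either $Y$ contains uncountably many leaves, or $Y\setminus E$ is a single leaf, closed in $X^*$.*

Theorem 1 follows at once. (If one excludes only leaves that are themselves compact, Theorem 2 still gives a minimal set with the stated disk property that is neither a singular point nor a compact leaf.)

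Theorem 2 puts no condition on the singularities and weakens Brody hyperbolicity. It also locates the disks: all but countably many leaves in $\overline{L_z}$ are disks.

### Earlier work and comparison

The only proof of Theorem 1 that I know is the original one. It uses:

1. a directed $\partial\bar\partial$-closed current, built with a theorem of Fornæss and Sibony on the growth of Nevanlinna currents;
2. the local structure of such currents;
3. continuity of the leafwise Kobayashi metric in the presence of singularities;
4. product neighbourhoods, built with Cartan pairs and Forstnerič's splitting theorem;
5. estimates comparing $\rho$ with the length of the shortest noncontractible loop and propagating both along leaves.

None of these is used here. The current in [SW] serves to produce a closed saturated set. Our set $Z$ is saturated by definition, and a single limit argument shows both that it is closed and that it contains $z$. Apart from the basic properties of leaves and holonomy, we use only textbook theorems: Schwarz–Pick, Montel, Hurwitz, Liouville, the maximum principle, Arzelà–Ascoli, existence and uniqueness for differential equations, Baire and Zorn.

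Several ingredients have precedents.

- For compact minimal nonsingular laminations by hyperbolic surfaces, Alcalde Cuesta, Dal'Bo, Martínez and Verjovsky showed that a simply connected leaf exists exactly when there is no identical cycle [ADMV, Theorem 2]. See also [ABMP, Remark 2.4].
- Deroin and Dupont combined the same idea with a counting argument, for minimal sets in Kähler surfaces that contain a simply connected leaf [DD, Lemma 8.6]. In Theorem 2 neither minimality nor a simply connected leaf is given.
- Lemma 3 uses Brody's rescaling [Bro]. Compactness statements of this kind occur in the work of Lins Neto [LN] and Brunella [Bru, §6] on the leafwise Poincaré metric.
- The count in (b) is the Landis–Petrovskii argument (see [Fi, Lemma 4.1] and [EMT]), also used in [SW]. The use of Zorn's lemma in (c) is standard [FS].

No result from these papers is assumed below.

## 2. Limits of disks in leaves

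From now on every leaf is hyperbolic.

**Lemma 3.** *Let $f_j$ be holomorphic maps from $\Delta$ into leaves, with $f_j(0)\to x\in X^*$. Then a subsequence converges, locally uniformly as maps into $X$, to a holomorphic map $f:\Delta\to L_x$.*

*Proof.* **A nonconstant limit lies in a leaf.** Let $g:\Omega\to X$ be a nonconstant map on a domain $\Omega\subset\mathbb C$ that is a locally uniform limit of holomorphic maps $g_j$ into leaves. Fix $\zeta_0\in\Omega$, and let $V$ be a vector field defining the foliation in a chart around $g(\zeta_0)$. Since $g^{-1}(E)$ is discrete, there is a closed disk $D$ centred at $\zeta_0$ such that $g(D)$ lies in the chart and $V\circ g$ has no zero on $\partial D$.

The maps $g_j$ avoid $E$, so for large $j$ we can write
$$g_j'=u_j\,(V\circ g_j)$$
with $u_j$ holomorphic near $D$. The functions $u_j$ are uniformly bounded on $\partial D$, hence on $D$ by the maximum principle. By Montel's theorem, $g'=u\,(V\circ g)$ inside $D$ for some holomorphic function $u$.

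Let $\Phi$ be the complex integral curve of $V$ with $\Phi(0)=g(\zeta_0)$. Uniqueness for differential equations gives
$$g(\zeta)=\Phi\Big(\int_{\zeta_0}^{\zeta}u\Big)\qquad\text{near }\zeta_0 .$$
If $g(\zeta_0)$ were singular, then $\Phi$, and hence $g$, would be constant. So $g$ avoids $E$ and locally maps into plaques. As $\Omega$ is connected, $g$ is a holomorphic map into one leaf.

**The derivatives $f_j'$ are locally uniformly bounded.** Fix a Hermitian metric on $X$ and $0<r<1$. Let $M_j$ be the maximum of $(r-|\zeta|)\|f_j'(\zeta)\|$ on $|\zeta|\le r$, attained at $\zeta_j$. Suppose that $M_j\to\infty$ along a subsequence. The maps
$$g_j(w)=f_j\big(\zeta_j+w/\|f_j'(\zeta_j)\|\big),\qquad |w|<M_j/2,$$
satisfy $\|g_j'\|\le2$ and $\|g_j'(0)\|=1$. Since $X$ is compact, a subsequence converges to a nonconstant holomorphic map $\mathbb C\to X$. By the first step this maps into a leaf. It therefore lifts to $\Delta$, contradicting Liouville's theorem.

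Thus $(M_j)$ is bounded for each $r$. By Arzelà–Ascoli, a subsequence of $(f_j)$ converges to a holomorphic map $f$ with $f(0)=x$. Either $f$ is constant or the first step applies. In both cases $f$ maps holomorphically into $L_x$. ∎

## 3. Identical cycles persist

A *flow box* is a holomorphic chart $(s,t):U\to\Delta\times\Delta$ of $X^*$ whose plaques are the disks $t=\text{const}$.

We recall the definition of holonomy. Cut a loop in a leaf at points $p_0,p_1,\dots,p_n=p_0$, so that its $i$-th arc lies in a plaque of a flow box $U_i$ with coordinates $(s_i,t_i)$. Near $p_i$ we have $t_{i+1}=\theta_i(t_i)$, where $\theta_i$ is a local biholomorphism and $t_{n+1}=t_1$. The holonomy is the germ of $\theta_n\circ\dots\circ\theta_1$ at its fixed point $t_1(p_0)$. Whether it is the identity depends only on the free homotopy class of the loop in its leaf.

**Lemma 4.** *Suppose that $L_x$ carries an identical cycle and that $x_j\to x$ in $X^*$. Then $L_{x_j}$ carries an identical cycle for infinitely many $j$, and $\rho(x_j)\not\to1$.*

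*Proof.* We may pass to subsequences freely.

**Move the cycle to nearby leaves.** Let $\gamma:[0,1]\to L_x$ be the cycle, cut as above. After a homotopy, $p_0=x$ and the $i$-th arc is a straight segment in the coordinate $s_i$, parametrized affinely by $[(i-1)/n,\,i/n]$.

For large $j$ put $p_0^j=p_n^j=x_j$. For $0<i<n$, let $p_i^j\in U_i$ be the point with coordinates $\big(s_i(p_i),\,t_i(p_{i-1}^j)\big)$. Then $p_i^j\to p_i$, and $p_{i-1}^j$ and $p_i^j$ lie in the same plaque of $U_i$. This holds also for $i=n$, because the holonomy is the identity:
$$t_n(p_{n-1}^j)=\theta_{n-1}\circ\dots\circ\theta_1(t_1(x_j))=\theta_n^{-1}(t_1(x_j))=t_n(x_j).$$

Join consecutive points by straight segments in these plaques. We obtain loops $\gamma_j$ in $L_{x_j}$, based at $x_j$, that converge uniformly to $\gamma$. Their holonomy is given by the same maps $\theta_i$, so it is the identity for large $j$.

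The segments stay in a fixed compact part of the $s_i$-disks. By Schwarz–Pick, the inclusion of a plaque in its leaf does not increase the Poincaré metric. So the loops $\gamma_j$ have uniformly bounded speed in the Poincaré metrics of their leaves.

**Lift and take a limit.** Let $\pi_j:\Delta\to L_{x_j}$ be a universal covering with $\pi_j(0)=x_j$, and let $c_j$ be the lift of $\gamma_j$ starting at $0$. The paths $c_j$ are uniformly Lipschitz for the Poincaré metric of $\Delta$. By Arzelà–Ascoli and Lemma 3, we may assume that
$$c_j\to c:[0,1]\to\Delta,\qquad \pi_j\to f:\Delta\to L_x .$$
Then $\gamma=f\circ c$. Since $\gamma$ is not contractible in $L_x$, the path $c$ is not closed. Thus
$$a_j:=c_j(1)\longrightarrow a:=c(1)\in\Delta\setminus\{0\}.$$
For large $j$ we have $a_j\ne0$, so $\gamma_j$ is not contractible. It is therefore an identical cycle.

**Bound $\rho$.** Suppose that $\rho(x_j)\to1$. By (1) there are holomorphic maps $h_j:\Delta\to\Delta$ with $h_j(0)=0$, $|h_j'(0)|\to1$ and $\pi_j\circ h_j$ injective. Since $\pi_j(a_j)=\pi_j(0)$ and $a_j\neq0$, injectivity forces $h_j$ to omit the value $a_j$.

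By Montel's theorem and Schwarz's lemma, a subsequence of $(h_j)$ converges to a rotation $h$. The zero-free functions $h_j-a_j$ then converge to the nonconstant function $h-a$, which has a zero in $\Delta$. This contradicts Hurwitz's theorem. ∎

## 4. Proof of Theorem 2

**(a)** By Lemma 4, a point of $X^*\setminus Z$ is neither a limit of points of $Z$ nor a limit of points at which $\rho$ tends to $1$.

**(b)** Cover $X^*$ by countably many flow boxes. Cover each overlap by countably many open sets, on each of which the change of transverse coordinate is a single holomorphic map $\theta$. Take all finite compositions of these maps, and restrict each to the connected components of its domain. This gives a countable family of holomorphic functions of one variable.

A member of this family other than the identity has isolated fixed points. So these fixed points together form a countable set $F$. A leaf carrying a loop with nontrivial holonomy contains a plaque $\{t=t_0\}$ of one of our boxes, with $t_0\in F$. Hence there are only countably many such leaves.

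In any other leaf of $Z$, every loop has identity holonomy, and so is contractible by the definition of $Z$. Such a leaf is simply connected and hyperbolic, hence a disk.

**(c)** Choose disjoint coordinate balls $B_p$ around the points $p\in E$, each with a defining vector field on a neighbourhood of its closure. No leaf lies inside one of these balls. Otherwise the flow through a point of that leaf would stay in a compact set and so exist for all complex times, giving a nonconstant entire curve in a ball. Therefore the compact set $K=X\setminus\bigcup_p B_p\subset X^*$ meets every leaf.

Consider the nonempty saturated subsets of $Z$ that are closed in $X^*$. By (a), $Z$ is one of them. Each meets $K$, so any chain of them has nonempty intersection. Zorn's lemma gives a minimal one, $M$. The closure in $X^*$ of a leaf is saturated, so every leaf of $M$ is dense in $M$. Thus the closure $Y$ of $M$ in $X$ is a minimal set, and $Y\setminus E=M\subset Z$.

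Suppose that $M$ has only countably many leaves. Then the locally compact space $M$ is a countable union of compact subsets of plaques. By Baire's theorem, one of them has nonempty interior in $M$. Every leaf of $M$ is dense and so meets that plaque. Hence $M$ is a single leaf, closed in $X^*$. ∎

This completes the proof of Theorem 2, and with it Theorem 1.

## 5. The dichotomy

The dichotomy of Sibony and Wold [SW, Theorem 1.2] also follows without currents and without conditions on the singularities.

**Corollary 5.** *Suppose that every leaf is hyperbolic and that none is closed in $X^*$. Then either some minimal set has uncountably many leaves, all but countably many of them disks, or the deck group of every leaf has limit set $\partial\Delta$.*

*Proof.* Suppose that both alternatives fail. Then $Z=\emptyset$ by Theorem 2. Also, some leaf has a universal covering $\pi$ whose deck group has a point $\xi\in\partial\Delta$ outside its limit set. The group acts freely and properly discontinuously near $\xi$. So $\pi$ is injective on $D\cap\Delta$ for a small open disk $D$ centred at $\xi$.

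As $\zeta\in\Delta$ tends to a point of the arc $I=D\cap\partial\Delta$, the set $D\cap\Delta$ contains Poincaré balls about $\zeta$ with radii tending to infinity. Hence $\rho(\pi(\zeta))\to1$ by (1). Since $Z=\emptyset$, Theorem 2(a) shows that all cluster values of $\pi$ on $I$ lie in $E$.

After shrinking $D$, the connected set $\pi(D\cap\Delta)$ therefore lies in a single ball $B_p$, and $\pi$ tends to $p$ at every point of $I$. In coordinates centred at $p$, Schwarz reflection and the identity theorem make $\pi$ constant, a contradiction. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[ABMP] S. Alvarez, J. Brum, M. Martínez and R. Potrie, *Topology of leaves for minimal laminations by hyperbolic surfaces*, with an appendix written with M. Wolff, arXiv:1906.10029.

[ADMV] F. Alcalde Cuesta, F. Dal'Bo, M. Martínez and A. Verjovsky, *Minimality of the horocycle flow on laminations by hyperbolic surfaces with non-trivial topology*, arXiv:1412.3259.

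[Bro] R. Brody, *Compact manifolds and hyperbolicity*, Trans. Amer. Math. Soc. 235 (1978), 213–219.

[Bru] M. Brunella, *Uniformisation of foliations by curves*, arXiv:0802.4432.

[DD] B. Deroin and C. Dupont, *Topology and dynamics of Levi-flats in surfaces of general type*, arXiv:1203.6244.

[EMT] D. B. A. Epstein, K. C. Millett and D. Tischler, *Leaves without holonomy*, J. London Math. Soc. (2) 16 (1977), 548–552.

[Fi] T. Firsova, *Topology of generic foliations on Stein manifolds: structure of leaves and Kupka–Smale property*, arXiv:1105.2019.

[FS] J. E. Fornæss and N. Sibony, *Riemann surface laminations with singularities*, arXiv:0803.0703.

[LN] A. Lins Neto, *Uniformization and the Poincaré metric on the leaves of a foliation by curves*, Bol. Soc. Brasil. Mat. 31 (2000), 351–366.

[SW] N. Sibony and E. F. Wold, *Topology and complex structures of leaves of foliations by Riemann surfaces*, arXiv:1612.00439.
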